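\documentclass[aps,prl,twocolumn,amssymb,amsmath,nobibnotes]{revtex4-1}
\usepackage{amsmath,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Quantum-Reduced Loop Gravity: Exact Solution of the Diagonal Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The diagonal gauge of quantum-reduced loop gravity has so far been imposed weakly, or approximately at large spin. We solve it strongly, at every spin, and find all solutions with nonzero volume. A node carries one if and only if opposite links have equal spins and a simple parity rule holds. The solution is then unique and has a closed form. For large unequal spins, coherent intertwiners with tilted normals solve the gauge condition weakly with no error, provided the spin ratios stay below $\sqrt2+\sqrt3$. This constant is optimal.
\end{abstract}

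\maketitle

Quantum Reduced Loop Gravity (QRLG) \cite{AC} describes geometries with a diagonal triad by means of spin networks on cubic graphs. Alesci, Cianfrani and Rovelli \cite{ACR} argued that its states follow from fixing the diagonal gauge in full loop quantum gravity (LQG). They solved the gauge condition weakly and for $j\gg1$, and listed this approximation among the limits of their construction. Here we remove it. We classify the states of nonzero volume that the gauge condition annihilates, and we construct exact weak solutions for inhomogeneous spins, for which no such states exist.

Later work has kept the large spin approximation. M\"akinen obtained the reduced operators as the leading terms of those of LQG \cite{M1}, and the reduced states as approximate solutions of a master constraint \cite{M2}. He pointed out that a large class of exact solutions should not be expected, since the conditions do not commute. Bruno, Montani and Panno \cite{BMP} have recently used the same large spin states for Bianchi I and IX. Bodendorfer \cite{Bod} takes another route and fixes the gauge before quantizing.

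We find that the obstruction to a strong solution is the product of the oriented volume and the difference between the Casimirs of opposite links. When opposite spins agree, the constraints can be integrated. When they differ, the intertwiners of \cite{ACR} need a correction, because they can violate the gauge at leading order in $j$. Our treatment of the strong problem is modelled on that of the simplicity constraints, whose solution is an averaged product of $SO(4)$ spherical vectors \cite{BC} and is unique \cite{Reis}.

We first recall the operators and the reduced states. We then solve the metric condition, strongly and weakly, and end with the condition on the triad.

\paragraph{Loop Quantum Gravity.} A basis state $|\Gamma,{\bf j_l},{\bf x_n}\rangle$ is labelled by a graph, a spin on each link and an intertwiner at each node. Fix coordinates and let $S^a_x$, $a=1,2,3$, be the coordinate surfaces through a point $x$. Consider a node whose links run along the axes. We orient them outwards and call $j_a^\pm$ and $\vec J_a^\pm$ the spin and the Hermitian generators of the link in the direction $\pm a$. A missing link has spin zero. Define
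\be
\vec F_a=\vec J_a^+-\vec J_a^-,\qquad \vec G_a=\vec J_a^++\vec J_a^- .
\ee
The flux through $S^a$ is $4\pi\gamma l_P^2\vec F_a$ and the Gauss law is $\sum_a\vec G_a=0$. We denote by $\Pi$ the projector on its solutions, the intertwiners. The volume of the node \cite{AL} is proportional to $|Q|^{1/2}$, with
\be
Q=\vec F_1\cdot(\vec F_2\times\vec F_3).
\ee
Operators belonging to different directions commute. Those of a single direction generate $so(4)$,
\begin{gather}
[F_i,F_k]=[G_i,G_k]=i\epsilon_{ikl}G_l,\quad [G_i,F_k]=i\epsilon_{ikl}F_l,\nonumber\\
\vec G\cdot\vec F=\Delta\equiv j^+(j^++1)-j^-(j^-+1).\label{so4}
\end{gather}
We write $d_a=j_a^+-j_a^-$ and call the direction $a$ \emph{balanced} if $d_a=0$, that is, if $\Delta_a=0$.

\paragraph{Quantum Reduced Loop Gravity.} Given six unit vectors $\vec n_a^\pm$, let
\be
\Omega(n)=\bigotimes_{a,\pm}|j_a^\pm,\vec n_a^\pm\rangle
\ee
be the corresponding product of $SU(2)$ coherent states. Its projection $\Pi\Omega(n)$ is the Livine--Speziale intertwiner \cite{LS}. The node state of QRLG is the product $\Omega_R$ with $\vec n_a^\pm=\pm\vec e_a$, where $\vec e_a$ is an orthonormal frame. The gauge-invariant version used in \cite{ACR} is $\Pi\Omega_R$. There is one reduced state for each assignment of spins.

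\paragraph{Fixing the frame.} The metric is diagonal when $\vec E(S^a_x)\cdot\vec E(S^b_x)=0$ for all $x$ and all $a\neq b$. We impose this strongly on gauge-invariant states. These operators preserve the graph and the spins, so each spin sector can be treated separately.

At an interior point of a link $l$ the operator is a multiple of $o(S^a,l)\,o(S^b,l)\,j_l(j_l+1)$, where $o$ is the intersection number \cite{ACR}. It vanishes at all such points if and only if the link runs along an axis. Counting corners as nodes, we are left at each node with
\be\label{eta}
\eta_{ab}\,\psi=0,\qquad \eta_{ab}=\vec F_a\cdot\vec F_b,\qquad a\neq b .
\ee
We call a solution \emph{nondegenerate} if $Q\psi\neq0$.

Let us compute the algebra of (\ref{eta}). Drop the label from $\vec F_2,\vec G_2,\Delta_2$ and set $\vec W=\vec F_1\times\vec F_3$, $\vec R=\vec G\times\vec F$. From (\ref{so4}),
\be
[\eta_{12},\eta_{23}]=i\,\vec W\cdot\vec G .
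\ee
We also have $G_kF_iF_k=\Delta F_i-G_i$, and therefore
\be
\vec R\times\vec F=\Delta\,\vec F-(\vec F^2+1)\,\vec G .
\ee
Take the scalar product with $\vec W$. The left side becomes $(\vec F_1\cdot\vec R)\eta_{23}-(\vec F_3\cdot\vec R)\eta_{12}$, while $\vec W\cdot\vec F=-Q$. This gives the operator identity
\begin{align}
\Delta_2\,Q={}&i(\vec F_2^2+1)[\eta_{12},\eta_{23}]\nonumber\\
&+(\vec F_3\cdot\vec R)\,\eta_{12}-(\vec F_1\cdot\vec R)\,\eta_{23},\label{anomaly}
\end{align}
together with its cyclic permutations. Every term on the right ends with a constraint, so any solution obeys $\Delta_aQ\psi=0$. Moreover $Q=0$ if both spins of a direction vanish. Hence \emph{a nondegenerate solution requires $j_a^+=j_a^-\equiv j_a>0$ for all $a$}. In this case (\ref{anomaly}) shows that the constraints close among themselves, since $\vec F^2+1$ is invertible.

\paragraph{Strong solutions.} Let all directions be balanced and put $m_a=2j_a\geq1$. For one direction, identify $V_j\otimes V_j$ with the operators $\Psi$ on the spin $j$ representation $V_j$. Then $\vec G\Psi=[\vec J,\Psi]$ and $\vec F\Psi=\{\vec J,\Psi\}$. We represent $\Psi$ by its coherent state symbol \cite{Per},
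\be\label{symbol}
\psi(\vec x)={\rm Tr}(\Psi\rho_x),\qquad \rho_x=\Big(\frac{1+\vec x\cdot\vec\sigma}{2}\Big)^{\otimes m},
\ee
where $\vec x$ is a unit vector. This maps $V_j\otimes V_j$ bijectively onto the span of the spherical harmonics of degree $k\leq m$. Let $\vec\nabla$ be the gradient on the sphere. The relation $\{\vec J,\rho_x\}=(\vec\nabla+m\vec x)\rho_x$ is immediate for $m=1$ and follows for all $m$ by the Leibniz rule. Thus $\vec G$ generates rotations and
\be\label{F}
\vec F=\vec\nabla+m\,\vec x .
\ee
If $Y$ is a harmonic polynomial of degree $k$, then on the sphere
\be\label{ladder}
\vec F\,Y=(m-k)(\vec xY)_{k+1}+\frac{m+k+1}{2k+1}\,\vec\partial\,Y ,
\ee
where the subscript selects the component of degree $k+1$.

It is useful to drop the bound on the degree for a moment. We thus consider rotation-invariant formal series $\psi=\sum_{\bf k}\psi_{\bf k}(\vec x_1,\vec x_2,\vec x_3)$, with $\psi_{\bf k}$ harmonic of degree $k_a$ in $\vec x_a$. By (\ref{ladder}), Eq.~(\ref{eta}) makes sense for these series. The intertwiners are the series with $\psi_{\bf k}=0$ whenever some $k_a>m_a$.

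There are at most two independent formal solutions. To see this, take a nonzero component $\psi_{\bf k}$ of a solution with the smallest $k_1+k_2+k_3$. It is the only one that contributes to $\eta_{ab}\psi$ in the degree obtained by lowering $k_a$ and $k_b$ by one. The lowering coefficient in (\ref{ladder}) never vanishes, so $\vec\partial_a\cdot\vec\partial_b\,\psi_{\bf k}=0$ for $a\neq b$. The same holds for $a=b$ by harmonicity.

In the Bargmann scalar product, $\vec\partial_a\cdot\vec\partial_b$ is the adjoint of multiplication by $\vec x_a\cdot\vec x_b$. Hence $\psi_{\bf k}$ is orthogonal to the ideal generated by these products. On the other hand, every $SO(3)$-invariant polynomial in three vectors has the form $A+B\det(\vec x_1,\vec x_2,\vec x_3)$, with $A$ and $B$ polynomials in the $\vec x_a\cdot\vec x_b$ \cite{Weyl}. So $\psi_{\bf k}$ belongs to that ideal, and vanishes, unless it is a multiple of $1$ or of the determinant. A formal solution is therefore fixed by these two coefficients.

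Two solutions do exist. For $\nu=0,1$ let $f_m^\nu(t)=|t|^m({\rm sgn}\,t)^\nu$. These functions are Lipschitz and satisfy $tf'=mf$. For a unit vector $\vec e$, Eq.~(\ref{F}) gives
\be\label{key}
\vec F\,f^\nu_m(\vec x\cdot\vec e)=\vec e\;m\,f^{1-\nu}_{m-1}(\vec x\cdot\vec e)
\ee
as distributions, and hence degree by degree. The flux points exactly along $\vec e$. A product of three such functions with orthogonal axes is then annihilated by every $\eta_{ab}$, and so is its average over rotations,
\be\label{iota}
\iota^\nu_{\bf m}=\int_{SO(3)}\!\!dg\;\prod_{a=1}^3 f^\nu_{m_a}(\vec x_a\cdot g\vec e_a).
\ee
This average is not zero. The function $\iota^0_{\bf m}$ has a positive integral. For a right-handed frame so does $\iota^1_{\bf m}\det(\vec x_1,\vec x_2,\vec x_3)$, because $\int d^2x\,\vec x\,f^1_m(\vec x\cdot\vec e)$ is a positive multiple of $\vec e$. Both facts hold for all $m_a\geq0$. Equation (\ref{key}) then shows that the solutions are nondegenerate:
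\be\label{vol}
Q\,\iota^\nu_{\bf m}=m_1m_2m_3\;\iota^{1-\nu}_{{\bf m}-(1,1,1)}\neq0 .
\ee
All the degrees $k_a$ in $\iota^\nu_{\bf m}$ have the parity of $\nu$. So $\iota^0_{\bf m}$ and $\iota^1_{\bf m}$ span the formal solutions, and a combination is an intertwiner only if each of its terms is.

It remains to decide when the series terminate. Expand $f^\nu_m=\sum_k(2k+1)c_m(k)P_k$ in Legendre polynomials, with $k\equiv\nu$ mod 2. The coefficients $c_m(k)=\int_0^1t^mP_k(t)\,dt$ obey the standard recursion
\be\label{c}
c_m(k+2)=\frac{m-k}{m+k+3}\,c_m(k),
\ee
with $c_m(0)=1/(m+1)$ and $c_m(1)=1/(m+2)$. They are positive for $k\leq m$, and vanish exactly when $k-m$ is a positive even integer. The component ${\bf k}$ of (\ref{iota}) is $\prod_a(2k_a+1)c_{m_a}(k_a)$ times
\be
T_{\bf k}=\int dg\,\prod_aP_{k_a}(\vec x_a\cdot g\vec e_a).
\ee
This vanishes unless ${\bf k}$ satisfies the triangle inequalities. We need only one statement in the other direction:
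\be\label{T}
T_{\bf k}\neq0\quad\text{if}\quad k_1\equiv k_2\equiv\nu,\quad k_3=k_1+k_2-\nu .
\ee

To prove it, it suffices to find an invariant trilinear form that does not vanish on the three $P_{k_a}(\vec x\cdot\vec e_a)$. Restriction to the complex cone $\vec w\cdot\vec w=0$ identifies the harmonics of degree $k$ with the homogeneous polynomials of degree $k$ on the cone. It sends $P_k(\vec x\cdot\vec e_a)$ to a nonzero multiple of $w_a^k$. Couple two such polynomials $A,B$ by the product $AB$ if $\nu=0$, and by $\vec w\cdot(\vec\partial A\times\vec\partial B)$ if $\nu=1$. Both operations are well defined on the cone and commute with rotations. Applied to $w_1^{k_1}$ and $w_2^{k_2}$ they give a nonzero multiple of $w_1^{k_1-\nu}w_2^{k_2-\nu}w_3^\nu$, which has degree $k_3$. This overlaps with the zonal harmonic about $\vec e_3$ if its average over rotations about $\vec e_3$ is nonzero. At $\vec w=(\cos\phi,\sin\phi,i)$ the average is
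\be
\frac{i^\nu}{2\pi}\int_0^{2\pi}d\phi\,(\cos\phi)^{k_1-\nu}(\sin\phi)^{k_2-\nu},
\ee
and it is nonzero because both exponents are even. This proves (\ref{T}).

Fix $\nu$. By (\ref{c}), a direction with $m_a\equiv\nu$ has $k_a\leq m_a$ automatically, while in a direction with $m_a\not\equiv\nu$ no coefficient vanishes. There are three cases.
\begin{enumerate}
\item All $m_a\equiv\nu$. Then $\iota^\nu_{\bf m}$ is an intertwiner.
\item One direction, say the third, has the other parity. By the triangle inequality and (\ref{T}), the largest $k_3$ that occurs is $m_1+m_2-\nu$. We obtain an intertwiner if and only if $m_3\geq m_1+m_2-\nu$. Given the parities, this is equivalent to $m_3\geq m_1+m_2$.
\item At least two directions, say the second and third, have the other parity. By (\ref{T}) the components $(\nu,k,k)$ occur for all $k\equiv\nu$, and there is no intertwiner.
\end{enumerate}
For given spins, one of the two values of $\nu$ always falls in case 3. This completes the classification.

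\emph{A node admits a nondegenerate solution of (\ref{eta}) if and only if $j_a^+=j_a^-=j_a>0$ for all $a$, and either the three integers $2j_a$ have the same parity, or the spin of different parity is at least the sum of the other two. The solution space is then one-dimensional. It is spanned by (\ref{iota}), with $\nu$ the parity shared by at least two of the $2j_a$.}

For three spins $1/2$ the solution is $\det(\vec x_1,\vec x_2,\vec x_3)$. For three spins $1$ it is
\be
8-5(z_{12}^2+z_{13}^2+z_{23}^2)+8z_{12}z_{13}z_{23},\quad z_{ab}=\vec x_a\cdot\vec x_b,
\ee
as one can check directly from (\ref{F}). For spins $(1,1,3/2)$ there is none.

We can now compare with QRLG. The state $|j,\vec e\rangle\otimes|j,-\vec e\rangle$ corresponds, up to a phase, to the operator $\rho_e$. By (\ref{symbol}), the overlap of $\Pi\Omega_R$ with a solution is therefore $\iota^\nu_{\bf m}(\vec e_1,\vec e_2,\vec e_3)$. At this point $T_{\bf k}$ equals the expectation value of $\Pi$ in the normalized product of the three zonal harmonics. It is thus positive whenever $T_{\bf k}\not\equiv0$. Since $c_m(k)>0$ for $k\leq m$, the overlap is positive.

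On a graph, the solutions of a spin sector are tensor products of the node solutions. Nonzero volume at every node forces the spin to be constant along each coordinate line, so a finite graph must have closed lines, as on the three-torus. \emph{The strong solutions with this property have an orthogonal basis with one element for each assignment of spins to the lines that obeys the above rule at every node. Each element is the orthogonal projection of the corresponding state of \cite{ACR} onto the kernel of the constraints.}

\paragraph{Weak solutions.} For unbalanced spins we ask for $\langle\eta_{ab}\rangle=0$ at each node. If one such intertwiner is chosen for each set of spins, all matrix elements of the constraints vanish on the span of the resulting spin networks, because the constraints do not change the spins.

The intertwiner $\Pi\Omega_R$ has $\langle\eta_{ab}\rangle=0$ exactly whenever $d_a=0$. Indeed, apply time reversal, a rotation by $\pi$ about $\vec e_a$, and the exchange of the two links of direction $a$. This antiunitary map fixes $\Pi\Omega_R$ up to a phase and reverses the sign of $\eta_{ab}$. Thus $\Pi\Omega_R$ is an exact weak solution if at most one direction is unbalanced.

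In general it is not. The large spin formula used in \cite{ACR} assumes that the normals close, $\sum_lj_l\vec n_l=0$, while for $\Omega_R$ this sum is $\sum_ad_a\vec e_a$. Let us state the estimate that does hold. Put $j_l=\lambda\kappa_l$, with $\sum_lj_l$ an integer. Let $(\kappa_l,\vec n_l)$ range over a compact set of closed, non-collinear configurations with $\kappa_l>0$. The saddle point evaluation of \cite{LS} gives
\be\label{norm}
\|\Pi\Omega\|^2\sim(\pi\lambda^3\det H)^{-1/2},\quad H=\sum_l\kappa_l(1-\vec n_l\vec n_l^{\,T}).
\ee
This is uniform on the set, by dominated convergence. Indeed, at the group element $q_0+i\vec q\cdot\vec\sigma$ the integrand $\prod_l(q_0+i\vec q\cdot\vec n_l)^{2j_l}$ has modulus at most $e^{-\lambda\,\vec q\cdot H\vec q}$.

Let $X$ be a Hermitian gauge-invariant polynomial of degree $D$ in the $\vec J_l$, minus its value at $\vec J_l=j_l\vec n_l$. Each operator $\vec J_l-j_l\vec n_l$ lowers the weight along $\vec n_l$ by at most one. It has norm $O(\lambda^{1/2})$ on states a bounded number of steps below $\Omega$. Hence $\|X^2\Omega\|=O(\lambda^{2D-1})$. Since $X$ commutes with $\Pi$, the normalized intertwiner $\psi=\Pi\Omega/\|\Pi\Omega\|$ satisfies
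\be\label{est}
\|X\psi\|^2\leq\frac{\|X^2\Omega\|}{\|\Pi\Omega\|}=O(\lambda^{2D-1/4}).
\ee

Take for example $j_a^+=8\lambda$ and $j_a^-=5\lambda$ for all $a$. A boost of all the normals changes $\Pi\Omega$ only by a factor \cite{CF}. With velocity $\vec v$ it acts as
\begin{gather}
\vec n'\cdot\vec v=\frac{\vec n\cdot\vec v-v^2}{1-\vec n\cdot\vec v},\nonumber\\
1-\vec n_1'\cdot\vec n_2'=\frac{(1-v^2)(1-\vec n_1\cdot\vec n_2)}{(1-\vec n_1\cdot\vec v)(1-\vec n_2\cdot\vec v)} .
\end{gather}
Choose $\vec v=(1,1,1)/9$. The normals $\vec e_a$ and $-\vec e_a$ acquire $\vec n'\cdot\vec v=1/12$ and $-2/15$, so by cyclic symmetry the boosted configuration closes. Equation (\ref{est}) now applies, and in the state $\Pi\Omega_R$
\be
\frac{\langle\eta_{ab}\rangle}{\lambda^2}\to 9-\frac{26}{27}\Big(9-\frac92\Big)^2=-\frac{21}{2}.
\ee
The violation is of the same order as the diagonal components of the metric.

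Some restriction on the spins is unavoidable. Let $j_a^\pm=j^\pm$ for all $a$, and let $\psi$ be any normalized intertwiner that solves the condition weakly. By the Gauss law we can write
\be
\vec J_a^\pm\psi=\pm\xi+\zeta_a^\pm,\qquad \sum_a\zeta_a^\pm=0,
\ee
where $\xi$ and $\zeta_a^\pm$ are vector-valued states. Put $p=\|\xi\|$ and $q_\pm^2=\frac13\sum_a\|\zeta_a^\pm\|^2$, so that $j^\pm(j^\pm+1)=p^2+q_\pm^2$. Then
\be
0=2\sum_{a<b}\langle\eta_{ab}\rangle=24p^2-\sum_a\|\zeta_a^+-\zeta_a^-\|^2 ,
\ee
and the triangle inequality gives $q_+\leq q_-+2\sqrt2\,p$. The largest eigenvalue of the quadratic form
\be\label{form}
p^2+(q+2\sqrt2\,p)^2
\ee
is $5+2\sqrt6=r_*^2$, with $r_*=\sqrt2+\sqrt3$. Therefore
\be\label{bound}
j^+(j^++1)\leq r_*^2\;j^-(j^-+1).
\ee

We now show that this is the only obstruction, in the sense that every smaller ratio is allowed. Fix $1\leq r<r_*$ and take any six spins $j_a^\pm=\lambda\kappa_a^\pm$ with integer sum and $1\leq\kappa_a^\pm\leq r$. Let $(p,q)$ be the unit eigenvector of (\ref{form}) with eigenvalue $r_*^2$ and positive entries. Then
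\be\label{gap}
\sqrt{r^2-p^2}-q<2\sqrt2\,p .
\ee
For small $\theta=(\theta_{12},\theta_{13},\theta_{23})$, choose unit vectors $\vec u_a$ that depend smoothly on $\theta$, with $\vec u_a\cdot\vec u_b=\theta_{ab}$ and $\vec u_a=\vec e_a$ at $\theta=0$. For $\vec y$ in the cube $|y_a|\leq p/\sqrt2$, define the normals by
\begin{gather}
\kappa_a^\pm\vec n_a^\pm=\pm s_a^\pm\vec u_a+\vec w_a,\qquad \vec w_a=(\vec y\cdot\vec u_a)\vec u_a-\vec y,\nonumber\\
s_a^\pm=\sqrt{(\kappa_a^\pm)^2-|\vec w_a|^2}.
\end{gather}
The classical fluxes are $\lambda h_a\vec u_a$, with $h_a=s_a^++s_a^-$. The closure condition reads $\vec y=\vec Y(\vec y,\theta)$, where
\be
\vec Y=\frac12\Big(3-\sum_a\vec u_a\vec u_a^{\,T}\Big)^{-1}\sum_a(s_a^+-s_a^-)\,\vec u_a .
\ee
At $\theta=0$ we have $|\vec w_a|\leq p$, so $s_a^\pm\geq q$, and (\ref{gap}) gives
\be
|Y_a|=\tfrac14|s_a^+-s_a^-|\leq\tfrac14\big(\sqrt{r^2-p^2}-q\big)<p/\sqrt2 .
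\ee
By uniform continuity there is a $\theta_0>0$, depending only on $r$, such that $\vec Y$ stays in the cube and $h_a\geq q$ whenever all $|\theta_{ab}|\leq\theta_0$. We also take $\theta_0$ small enough that the $\vec u_a$ are independent, so the normals are never collinear.

Let $\cal B$ be this box of values of $(\vec y,\theta)$. On the closed subset of $\cal B$ where the normals close, write
\be
\lambda^{-2}\langle\eta_{ab}\rangle=h_ah_b\,\theta_{ab}+{\cal E}_{ab}.
\ee
For large $\lambda$ the functions ${\cal E}_{ab}$ are continuous by (\ref{norm}), and $|{\cal E}_{ab}|\leq C\lambda^{-1/8}$ by (\ref{est}), with $C$ depending only on $r$. By the Tietze theorem they extend continuously to $\cal B$ with the same bound. Once $C\lambda^{-1/8}\leq q^2\theta_0$, the map
\be
(\vec y,\theta_{ab})\mapsto\big(\vec Y,\,-{\cal E}_{ab}/h_ah_b\big)
\ee
sends $\cal B$ into itself, and by Brouwer's theorem it has a fixed point. There the normals close, so ${\cal E}_{ab}$ has its original meaning and $\langle\eta_{ab}\rangle=0$.

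\emph{For every $r<\sqrt2+\sqrt3$ there is a $\lambda_0$ such that any six spins with integer sum, lying in an interval $[\lambda,r\lambda]$ with $\lambda\geq\lambda_0$, admit a Livine--Speziale intertwiner with $\langle\eta_{ab}\rangle=0$ exactly. By (\ref{bound}), for $r>\sqrt2+\sqrt3$ this fails even if arbitrary intertwiners are allowed.}

By (\ref{est}) these states are peaked on a geometry of nonzero volume. Since $|s_a^+-s_a^-|\leq2r|d_a|/(q\lambda)$, their normals differ from $\pm\vec e_a$ by $O(\max_a|d_a|/\lambda+\lambda^{-1/8})$. For slowly varying spins they are therefore the intertwiners of \cite{ACR} with slightly tilted normals.

\paragraph{Fixing the internal gauge.} Finally we drop the Gauss law and require the triad at the node to be diagonal, $(\vec F_a)_i=0$ for $i\neq a$. This includes the $SU(2)$ gauge condition of \cite{ACR}. Up to a constant and an inverse volume factor on the left, the master constraint of \cite{M2} is $\mu=\sum_a\mu_a$, with $\mu_a=\sum_{i\neq a}(\vec F_a)_i^2$.

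Each $\mu_a$ can be diagonalized. For $a=3$, the operators $\vec K=(-J^-_1,-J^-_2,J^-_3)$, where the subscripts now denote components, differ from $\vec J^-$ by a rotation through $\pi$. So $\vec L=\vec J^++\vec K=(F_1,F_2,G_3)$ is an ordinary sum of angular momenta, and $\mu_3=\vec L^2-L_3^2$. Its eigenvalues are
\be
\ell(\ell+1)-M^2,\qquad |d_3|\leq\ell\leq j_3^++j_3^-,\quad |M|\leq\ell .
\ee
\emph{The lowest eigenvalue of $\mu$ is therefore $\sum_a|d_a|$.} This should be compared with $\langle\mu\rangle=\sum_a(j_a^++j_a^-)$ in the reduced state $\Omega_R$.

The ground state with $\ell=|d_a|$ and $M=d_a$ solves the triad condition weakly for all spins. By the projection theorem its flux is
\be
\langle\vec F_a\rangle=(j_a^++j_a^-+1)\,\frac{|d_a|}{|d_a|+1}\;\vec e_a ,
\ee
which reproduces the reduced value at leading order when $|d_a|\gg1$.

A strong solution exists if and only if all directions are balanced, and it is then unique. It inserts the matrix $D^{j_a}(i\sigma_a)$ in the line of direction $a$, since this matrix anticommutes with the two transverse generators. Its symbol is proportional to $(\vec x_a\cdot\vec e_a)^{m_a}$. When the $m_a$ have equal parity, its group average is therefore the intertwiner (\ref{iota}), and the two gauge conditions select the same gauge-invariant state.

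\paragraph{Conclusions.} We have found all the strong solutions of the diagonal gauge that have nonzero volume at each node. They exist down to spin $1/2$, and they are the projections of the reduced states whose spins are constant along lines and obey a parity rule. For inhomogeneous spins there are no such solutions. The correspondence proposed in \cite{ACR} then holds in the weak sense, with no error term, for large spins with ratios below $\sqrt2+\sqrt3$, once the normals are corrected.

The results are kinematical, and some questions remain open. We have not classified the solutions annihilated by the volume, nor computed the threshold $\lambda_0$. The strong solutions are not semiclassical: in the state $D^j(i\sigma_a)$ the diagonal flux is spread uniformly between $-2j$ and $2j$. A holonomy around a plaquette also unbalances the spins, so we expect the weak solutions to be the better starting point for the dynamics.

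\end{document}
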